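\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\fib}{\operatorname{fib}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A lower bound for $R(3,k)$ matching the random graph to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that
\[ R(3,k)\ge \frac{k^2}{2\log k-2\log\log k+O(1)}. \]
This improves, in the second-order term, the bound $(1/2+o(1))k^2/\log k$ of Hefty, Horn, King and Pfender, and shows that $R(3,k)>k^2/(2\log k)$ for all large $k$. Up to the $O(1)$ term, it is the bound one would obtain if a binomial random graph of degree $k$ were triangle-free.
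\end{abstract}

\maketitle

\section{Introduction}

The Ramsey number $R(3,k)$ is the least $n$ such that every triangle-free graph on $n$ vertices has an independent set of size $k$. It is currently known that
\begin{equation}\label{eq:known}
\Big(\frac12+o(1)\Big)\frac{k^2}{\log k}\le R(3,k)\le\big(1+o(1)\big)\frac{k^2}{\log k}.
\end{equation}
The upper bound is Shearer's~\cite{Sh}. The lower bound was proved by Hefty, Horn, King and Pfender~\cite{HHKP}, shortly after Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} obtained the constant $1/3$.

The constant $1/2$ has a natural meaning. Neighbourhoods in a triangle-free graph are independent, so a construction must have degrees below $k$. One then hopes that its independent sets are no larger than those of a random graph of the same density. Frieze~\cite{Fr} showed that if $d\to\infty$ and $d=o(n)$, then with high probability
\[ \alpha\big(G(n,d/n)\big)=\frac{2n}{d}\big(\log d-\log\log d+1-\log2+o(1)\big). \]
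Setting both this quantity and $d$ equal to $k$ gives
\begin{equation}\label{eq:benchmark}
n=\frac{k^2}{2\log k-2\log\log k+2-2\log2+o(1)}.
\end{equation}
We show that triangle-free graphs attain \eqref{eq:benchmark}, apart from the constant term in the denominator.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all sufficiently large $k$,
\[ R(3,k)\ge\frac{k^2}{2\log k-2\log\log k+C}. \]
\end{theorem}

Thus the $o(1)$ in the lower bound of \eqref{eq:known} may be taken to be $(1/2-o(1))\log\log k/\log k$, which is positive. Equivalently, for all large $n$ there is a triangle-free graph on $n$ vertices with independence number at most $\sqrt{n(\log n-\log\log n+O(1))}$.

Our starting point is the construction of~\cite{HHKP}, which overlays two blow-ups of random graphs. At the precision of Theorem~\ref{thm:main} that construction meets an obstacle: one expects to be able to enlarge a neighbourhood, by local exchanges, into a slightly bigger independent set. We replace one of the two random graphs by a graph built from finite geometry, whose neighbourhoods meet \emph{every} member of a certain family of sets. A small number of extra edges then blocks the exchanges.

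\subsection{Earlier work}

Erd\H os~\cite{Er} proved that $R(3,k)=\Omega(k^2/\log^2k)$ in 1961. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved that $R(3,k)=O(k^2/\log k)$, and Kim~\cite{Kim} showed that this is the correct order. The constant $1/4$ was reached by Bohman and Keevash~\cite{BK} and by Fiz Pontiveros, Griffiths and Morris~\cite{FGM}, using the triangle-free process. The idea of starting from a blow-up of a random graph is due to~\cite{CJMS}, and in~\cite{HHKP} a second blow-up replaced the random process altogether. The latter construction has since been used to give a short proof of Kim's theorem~\cite{HHHKP} and to determine the order of $R(3,3,k)$~\cite{ACM}. See~\cite{Mo} for a survey.

We use several ideas from these papers. The two overlaid blow-ups, the rule for deleting edges, and the counting of sets by the number of fibres they meet come from~\cite{HHKP}. Treating separately the few vertices with many neighbours in a given set follows~\cite{CJMS,HHKP}. In Section~\ref{sec:prob} we split the randomness in two at random, to decouple an edge from the triangle that deletes it. Andrades, Campos and Morris~\cite{ACM} use a similar device.

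\subsection{The true size of $R(3,k)$}

It is conjectured in~\cite{CJMS} that $R(3,k)=(1/2+o(1))k^2/\log k$. We have not been able to prove or disprove this, and Theorem~\ref{thm:main} does not change the leading constant in \eqref{eq:known}. Improving the $\log\log k$ term further would require triangle-free graphs whose independence number is smaller than that of a random graph of the same density. We have not tried to optimize $C$.

\section{A heuristic account of the construction}

Nothing in this section is used in the proofs. Write $t=\log k$ and $\tau=\log(n/k)$.

In~\cite{HHKP} the vertex set is partitioned in two ways, into small red and blue \emph{fibres}. One places a random graph of density $p$ on each family of fibres, blows both up, and deletes every edge whose ends are joined by a monochromatic path of length two. There are about $e^{\tau k}$ sets of size $k$, and a typical one is independent with probability about $e^{-pk^2}$. To reach Theorem~\ref{thm:main} we therefore need $pk=\tau+O(1)$, and we need the degree $2pn$ to be $(1-O(1/t))k$.

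Now take a neighbourhood, remove about $gk$ of its vertices and add $gk$ new ones. There are
\[ \exp\big(gk(\tau+2\log(1/g)+O(1))\big) \]
ways to do this. The red half of the neighbourhood occupies very few red fibres, so in effect it only sends out blue edges, and vice versa. Hence the new set is independent with probability about $\exp(-pk\cdot gk)$. When $g$ has order $1/t$, the factor $g^{-2}$ per new vertex forces $pk\ge\tau+2\log t-O(1)$. This would turn the term $-2\log\log k$ in \eqref{eq:benchmark} into $+2\log\log k$.

To recover the factor $g^2$, we divide the vertex set into $\Theta(k)$ \emph{rows}, each a union of red fibres, and arrange that every blue neighbourhood meets essentially every row. We then join each vertex in red to two entire rows. This raises degrees by only $O(k/t)$. However, a vertex can now be added only if both its rows have lost their members of the blue neighbourhood, and this has probability $O(g^2)$.

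The main difficulty is that the blue neighbourhoods must meet every row, and yet meet \emph{every} fixed set of size at most $k$ about as often as a random set would. We construct such neighbourhoods from two levels of lines over a finite field.

\section{The construction}\label{sec:construction}

\subsection{Parameters}

Let $C_0$ be a large constant, to be chosen at the end, and let $k$ be large in terms of $C_0$. Unless indicated, implicit constants do not depend on $C_0$. Put $t=\log k$ and $L=100$. Choose a prime $P$ with $k/(16t^{600})\le P^4\le k/t^{600}$, and put $Q=P^2$. Let $s$ be the largest even integer with $4LsQ^2\le(1-2/t)k$, and let $h$ be the largest integer with $2Lk/(hQ^2)\ge t-\log t+C_0$. Define
\[ \sigma=hQ^2,\qquad p=2L/\sigma,\qquad \nu=sQ^2,\qquad n=\sigma\nu,\qquad \tau=\log(n/k). \]
Then $s=\Theta(t^{600})$, $h=\Theta(s/t)$, $\sigma=\Theta(k/t)$, $\nu=\Theta(k)$ and $P=k^{1/4-o(1)}$. Moreover
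\begin{equation}\label{eq:params}
(1-3/t)k\le 2pn\le(1-2/t)k,\qquad pk=t-\log t+C_0+o(1),\qquad C_0\le pk-\tau\le C_0+1.
\end{equation}
We also fix
\[ q=\lceil\sigma/s\rceil,\qquad u=\lceil t^{20}\rceil,\qquad \eps=t^{-20},\qquad \Lambda=t^2,\qquad \Delta=k/t^{50}. \]

\subsection{Fibres and rows}

Let $E=\FF_P^4$, so that $|E|=Q^2$. The set of \emph{blue fibres} is $V_B=E\times E\times[h]$, and we say that $(x,y,l)$ lies \emph{over} the point $(x,y)\in E^2$. The vertex set is $V=V_B\times[s]$, and the vertex $(b,i)$ belongs to the blue fibre $b$. Thus $|V|=n$. Regarding $[s]$ as a subset of $\FF_P$, define for $i\in[s]$ and $z\in E$ the \emph{row}
\[ \{(x,y,l,i)\in V: x+iy=z\}. \]
Its \emph{parity} is that of $i$. The $\nu$ rows partition $V$, and each has $\sigma$ vertices. A blue fibre has at most one vertex in each row, and at most $h$ blue fibres meet two given rows.

Each row has $q$ \emph{red fibres}, and every vertex independently joins a uniformly random red fibre of its row. We write $V_R$ for the set of red fibres, and also regard a row as a set of red fibres. Each row is also given a \emph{list} of $u$ independent \emph{entries}. An entry is a pair of independent, uniformly random rows of the opposite parity. The red fibres and the lists together form the \emph{frame}.

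For a set $A$ of fibres, let $V(A)$ be the set of vertices in them. For $F\subset V$, let $\fib(F)$ be the total number of red and blue fibres that meet $F$, and define the \emph{excess} of $F$ to be $\ex(F)=\fib(F)-|F|$.

\subsection{Covers}

A \emph{cover} is a set $\Gamma\subset V_B$ such that $V(\Gamma)$ has exactly one vertex in each row $\rho$. We denote this vertex by $\Gamma(\rho)$.

By a \emph{random line} we mean a map $\xi\mapsto\lambda\xi+c$ on $\FF_Q$, with $\lambda\in\FF_Q\setminus\FF_P$ and $c\in\FF_Q$ uniform and independent. Choose a uniformly random $\FF_P$-linear isomorphism $x\mapsto(x',x'')$ from $E$ to $\FF_Q^2$, and independent random lines $\psi$ and $(\psi_a)_{a\in\FF_Q}$. Define
\[ \Pi=\{(x,y)\in E^2:y'=\psi(x')\},\qquad \Sigma_a=\{(x,y)\in\Pi:x'=a,\ y''=\psi_a(x'')\}. \]
We call the sets $\Sigma_a$ \emph{pieces}, their union $\Sigma$ the \emph{skeleton}, and $K=\{x:x'=0\}$ the \emph{kernel}. A \emph{random cover} $\Gamma$ is obtained by choosing one blue fibre over each point of $\Sigma$, uniformly and independently.

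This is indeed a cover. We have $1+i\lambda\ne0$ for all $i\in\FF_P$ and $\lambda\notin\FF_P$. So for $(x,y)\in\Sigma$, the value of $x+iy$ determines first $x'$ and then $x''$, and $|\Sigma|=|E|$. Note that each blue fibre lies in $\Gamma$ with probability $1/\sigma$.

\subsection{The edges}

We join fibres as follows, making all choices independently.
\begin{enumerate}[label=\arabic*.]
\item (Blue edges) Each $b\in V_B$ samples $L$ random covers, and is joined to all their members other than $b$.
\item (Main red edges) Each pair of red fibres is joined with probability $p$.
\item (Red row edges) Each red fibre chooses a uniformly random entry from the list of its row, and is joined to all the red fibres in the two rows of that entry.
\end{enumerate}
We call each of these choices a \emph{slot}. Thus a slot is one cover, one pair of red fibres, or one choice of entry.

Let $G_0$ be the coloured multigraph on $V$ obtained by replacing each edge between two fibres by a complete bipartite graph. Every edge remembers its slot. We obtain $G$ from $G_0$ by simultaneously deleting
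\begin{itemize}
\item each blue or main edge whose ends are joined in $G_0$ by a monochromatic path of length two that uses no edge from the same slot, and
\item each row edge whose ends are joined in $G_0$ by a blue path of length two.
\end{itemize}

\begin{observation}\label{obs:free}
$G$ is triangle-free.
\end{observation}
\begin{proof}
If a triangle of $G_0$ uses both colours, then its edge of the minority colour is deleted. Row edges join rows of opposite parity, so a red triangle contains a main edge, and this is deleted. The edges from one cover form a star on the fibres. So in a blue triangle some cover supplies exactly one edge, and this is deleted.
\end{proof}

The following is our main technical result.

\begin{theorem}\label{thm:tech}
If $C_0$ is large enough, then $\alpha(G)<k+11\sigma$ with probability $1-o(1)$.
\end{theorem}

\subsection{Notation}

For a fibre $c$, let $N(c)$ be its set of main neighbours if $c$ is red, and its set of blue neighbours if $c$ is blue. We say that a vertex is joined to $c$ if its fibre of the same colour is. Pairs of vertices are ordered. A pair is \emph{red-closed} or \emph{blue-closed} if it is joined in $G_0$ by a path of length two of that colour, and \emph{closed} if it is either.

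For a row $\rho$, let $S_\rho$ be the set of red fibres whose chosen entry contains $\rho$. We call $\rho$ and $S_\rho$ the two \emph{blocks indexed by $\rho$}. Each is the \emph{partner} of the other, and we write $\beta^*$ for the partner of $\beta$. The row edges are exactly the edges between a block and its partner, and each red fibre lies in at most three blocks.

Two rows are \emph{linked} if they are equal, or if both belong to $\{\rho_0,\rho_1,\rho_2\}$ for some entry $(\rho_1,\rho_2)$ in the list of some row $\rho_0$. Two blocks are linked if the rows indexing them are. Blocks whose partners intersect are always linked.

We use Chernoff's inequality in the following forms. If $X$ is a sum of independent variables with values in $[0,M]$ and $\mu\ge\EE X$, then $\PP(X\ge(1+\delta)\mu)\le e^{-\delta^2\mu/3M}$ for $0\le\delta\le1$, and $\PP(X\ge x)\le2^{-x/M}$ for $x\ge6\mu$.

\section{Random covers}\label{sec:covers}

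We first show that the points of a skeleton are nearly pairwise independent.

\begin{observation}\label{obs:pairs}
Let $z_1,z_2\in E^2$ be distinct. Then $\PP(z_1\in\Pi)=1/Q$, and
\[ \PP(z_1,z_2\in\Pi)\le\frac{1+2/P}{Q^2},\qquad \PP(z_1,z_2\text{ lie in one piece})\le\frac2{Q^5},\qquad \PP(z_1,z_2\in\Sigma)\le\frac2{Q^4}. \]
\end{observation}
\begin{proof}
Write $z_1-z_2=(\xi,\eta)$, and let $\lambda$ be the slope of $\psi$. Averaging over the intercept of $\psi$ gives $\PP(z_1\in\Pi)=1/Q$ and $\PP(z_1,z_2\in\Pi)=\PP(\eta'=\lambda\xi')/Q$.

Suppose that $\xi,\eta$ are linearly dependent over $\FF_P$. Since $\lambda\notin\FF_P$, the equation $\eta'=\lambda\xi'$ forces $\xi,\eta\in K$, which has probability $1/(Q+1)$. Also $z_1,z_2$ cannot lie in one piece, as the slope of $\psi_a$ is not in $\FF_P$.

Suppose instead that $\xi,\eta$ are independent. Then $\PP(\xi,\eta\in K)\le Q^{-2}$, and outside this event at most one $\lambda$ satisfies the equation. So $\PP(\eta'=\lambda\xi')\le Q^{-2}+(Q-P)^{-1}$. To lie in one piece the points need $\xi,\eta\in K$, then one intercept for $\psi$, and then one intercept and one slope for $\psi_a$. This has probability at most $Q^{-4}(Q-P)^{-1}$.

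The last bound follows from the first two, since different pieces are chosen independently.
\end{proof}

The next lemma says that a random cover is not much more likely to avoid a fixed set than a binomial random set would be. The weights allow for some hits to be cancelled by deletions. Put $m_0=\lfloor t/(100\log\Lambda)\rfloor$, and write $\bar Z=\min\{Z,m_0\}$.

\begin{lemma}\label{lem:hit}
Let $Y'\subset Y\subset V_B$ with $|Y|\le k$, and put $Z=|\Gamma\cap Y|$ and $Z'=|\Gamma\cap Y'|$ for a random cover $\Gamma$. Then
\[ \EE\,\Lambda^{8\bar Z'-\bar Z}\le\exp\Big(-\Big(1-\frac1\Lambda\Big)\frac{|Y|}\sigma+\Lambda^8\frac{|Y'|}\sigma+k^{-1/300}\Big). \]
\end{lemma}
\begin{proof}
Let $\mathcal L$ consist of the isomorphism and the line $\psi$. Given $\mathcal L$, the parts of $\Gamma$ over different pieces are independent, and each fibre over $\Pi$ lies in $\Gamma$ with probability $1/(hQ)$. By Observation~\ref{obs:pairs}, the variable $\mu=\EE[Z\mid\mathcal L]$ has mean $|Y|/\sigma$ and variance at most
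\[ \frac{|Y|}{\sigma Q}+\frac{2|Y|^2}{P\sigma^2}\le k^{-1/4+o(1)}. \]
The same holds for $\mu'=\EE[Z'\mid\mathcal L]$, with $Y'$ in place of $Y$. Let $T$ be the number of two-element subsets of $\Gamma\cap Y$ lying over one piece. Then $\EE T\le2k^2/(h^2Q^5)=k^{-1/2+o(1)}$.

Call $\mathcal L$ typical if $\mu$ and $\mu'$ are within $k^{-1/16}$ of their means and $\EE[T\mid\mathcal L]\le k^{-1/4}$. By the inequalities of Chebyshev and Markov, with probability $1-k^{-1/8+o(1)}$ we have that $\mathcal L$ is typical and $T=0$. Since $\Lambda^{8\bar Z'-\bar Z}\le\Lambda^{7m_0}\le k^{0.07}$, the other outcomes contribute at most $k^{-1/20}$.

Now condition on a typical $\mathcal L$, and let $Z_a,Z_a',T_a$ be the contributions of the piece $\Sigma_a$. As $\PP(Z_a=0)\le1-\EE Z_a+\EE T_a$, we have
\[ \EE\big[\Lambda^{8Z_a'-Z_a}\mathbf 1_{T_a=0}\big]\le1-(1-1/\Lambda)\EE Z_a+\Lambda^7\EE Z_a'+\EE T_a. \]
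Also $\EE[\Lambda^{8Z_a'}\mathbf 1_{T_a=0}]\le1+\Lambda^8\EE Z_a'$. We multiply over $a$ and use $\Lambda^{8\bar Z'-\bar Z}\le\Lambda^{8Z'-Z}+\Lambda^{8Z'-m_0}$. In total,
\[ \EE\,\Lambda^{8\bar Z'-\bar Z}\le e^{\Lambda^8|Y'|/\sigma}\Big(e^{-(1-1/\Lambda)|Y|/\sigma+k^{-1/20}}+2\Lambda k^{-1/100}\Big)+k^{-1/20}. \]
Finally $|Y|/\sigma\le pk/(2L)\le t/200$, so $e^{-|Y|/\sigma}\ge k^{-1/200}$. The lemma follows.
\end{proof}

We also need to know that two skeletons rarely have a large intersection.

\begin{lemma}\label{lem:meet}
Let $\Sigma,\widetilde\Sigma$ be the skeletons of independent random covers, with kernels $K,\widetilde K$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item With probability $1-k^{-\omega(1)}$ we have $|\Sigma\cap\widetilde\Sigma|\le k^{2/3}$, and moreover $|\Sigma\cap\widetilde\Sigma|\le2t^2$ if $K\ne\widetilde K$.
\item Conditional on the second cover, the probability that $K=\widetilde K$ and $|\Sigma\cap\widetilde\Sigma|>1$ is $O(P^{-5})$.
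\end{enumerate}
\end{lemma}
\begin{proof}
(a) Condition on the isomorphisms and on $\Pi,\widetilde\Pi$. Given $\widetilde\Sigma$, the quantity $|\Sigma\cap\widetilde\Sigma|$ is a sum of independent variables in $[0,Q]$, with mean at most $Q$. This gives the first bound.

Now suppose that there is some $\xi\in\widetilde K\setminus K$. The vectors $(\xi,0)$ and $(0,\xi)$ are parallel to $\widetilde\Pi$, and their images under $(x,y)\mapsto y'-\lambda x'$ span $\FF_Q$ over $\FF_P$. Hence $|\Pi\cap\widetilde\Pi|=Q^2$, and $|\Sigma\cap\widetilde\Sigma|$ has mean $1$. The coordinates of any non-zero vector parallel to a piece form a basis of the kernel. So a piece of $\Sigma$ meets a piece of $\widetilde\Sigma$ in at most one point.

Consider the bipartite graph on the pieces that records which of them meet. Given one piece, its edges appear independently, and their expected number is at most $1$. So its degree exceeds $t$ with probability at most $1/\lfloor t\rfloor!$. Disjoint edges also appear independently, so the same bound holds for the probability of a matching with more than $t$ edges. A graph with all degrees and matchings of size at most $t$ has at most $2t^2$ edges.

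(b) We have $\PP(K=\widetilde K)\le P^{-4}$. On this event, $\Pi$ and $\widetilde\Pi$ are preimages of two affine planes in the four-dimensional space $(E/K)^2$. The second plane has $P+1$ directions, and each is parallel to the first for at most one slope $\lambda$. So with probability $1-O(1/P)$ the planes meet in a single point, and $\Pi\cap\widetilde\Pi$ is a single coset of $K^2$. This coset contains one piece of each skeleton and misses the others. By the same argument, these two pieces meet in a single point with probability $1-O(1/P)$.
\end{proof}

\section{Quasi-randomness}\label{sec:quasi}

\subsection{The event $\cA$}

Call the frame \emph{good} if it has the following properties, with suitable absolute constants.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every red fibre has at most $2s$ vertices.
\item\label{F2} For all $m\le k$ and all $f$, at most $\exp(\tau f+O(m\log t+k/t^2))$ sets of $m$ vertices have excess $f$.
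\item\label{F3} Every row occurs at most $3u$ times in the lists. Any $y\le t^{60}$ rows span at most $6y$ unordered linked pairs of distinct rows.
\item\label{F4} Every set $\Phi$ of rows contains both rows of only $O(u|\Phi|^2/\nu+\nu)$ entries.
\end{enumerate}

Two distinct blue fibres form an \emph{exceptional} pair if a skeleton sampled by one shares more than $2t^2$ points with a skeleton sampled by the other. A path of length two between distinct fibres is \emph{generic} if it is red and contains a main edge, or if it is blue and its ends are not exceptional. Let $\cA$ be the event that the frame is good and the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Every fibre $c$ has $|N(c)|\le k/s$ and $|V(N(c))|\le(1-1/t)k/2$.
\item\label{A2} Distinct fibres $c,c'$ of the same colour have $|V(N(c)\cap N(c'))|\le k^{3/4}$.
\item\label{A3} Every block $\beta$ has at most $4q$ fibres, and hence at most $9\sigma$ vertices. For every $r\in V_R$, only $O(k/s^2)$ fibres of $N(r)$ lie in $\beta$ or have a main neighbour in $\beta\setminus\{r\}$.
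\item\label{A4} Every blue fibre is in at most $k^{4/5}$ exceptional pairs. For any set $Y$ of at most $t^{60}$ fibres of one colour, at most $|Y|t/\log t$ fibres are midpoints of generic paths with both ends in $Y$.
\item\label{A5} For a vertex $v$ and a sampled cover $\Gamma$, let $\Phi(v,\Gamma)$ be the set of rows $\rho$ for which $(v,\Gamma(\rho))$ is blue-closed. Then only $O(u|\Phi(v,\Gamma)|/\nu+t)$ entries in the list of the row of $v$ meet $\Phi(v,\Gamma)$.
\end{enumerate}

\begin{lemma}\label{lem:A}
We have $\PP(\cA)=1-o(1)$.
\end{lemma}

We prove \ref{F2} now. The other properties are more routine, and are checked in Appendix~\ref{app}.

\subsection{Sets of given excess}

We view each vertex as an edge joining its two fibres, in a bipartite graph on $V_R\cup V_B$. We shall use the inequality
\begin{equation}\label{eq:small}
(k/y)^y\le t^{3y}e^{k/t^3}\qquad(y>0).
\end{equation}

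\begin{proof}[Proof that \ref{F2} holds with high probability]
Assume \ref{F1}. A set of $m$ vertices that forms a forest with $c$ components has excess $c$. We can specify it by choosing one vertex in each component and exploring, since a vertex shares a fibre with at most $3s$ others. By \eqref{eq:small}, the number of such sets is at most
\[ \binom nc\binom{3sm}{m-c}\le\exp\big(\tau c+O(m\log t+k/t^3)\big). \]
Let $M(m,y)$ be the number of $m$-sets with excess $-y\le 0$ and no acyclic component. We claim that, for $m\le k$,
\begin{equation}\label{eq:M}
\EE\,M(m,y)\le\exp\big(-\tau y/3+O(m\log t+k/t^3)\big).
\end{equation}
Given this, Markov's inequality shows that with high probability $M(m,y)\le k^3\,\EE M(m,y)$ for all $m,y$. As $M(m,y)$ is a non-negative integer, it is at most its cube, so
\[ M(m,y)\le\exp\big(-\tau y+O(m\log t+k/t^3)\big). \]
Splitting an arbitrary set into its acyclic components and the rest then gives \ref{F2}.

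To prove \eqref{eq:M}, let $F$ be a set counted by $M(m,y)$. Let $a_\rho$ be the number of red fibres in the row $\rho$ that meet $F$, and put $\theta_v=a_\rho/q$ for each vertex $v$ of $\rho$. Call $\rho$ \emph{rich} if $a_\rho/q>k^{-1/3}$. There are at most $k^{1/3+o(1)}$ rich rows, so at most $k^{2/3+o(1)}$ vertices lie in blue fibres that meet two rich rows. The other vertices of $F$ in rich rows have distinct blue fibres, and so form a forest.

Extend this forest to a connected unicyclic spanning subgraph of each component of $F$. In a unicyclic graph, the edges can be matched bijectively to their endpoints. This gives a partition $F=F_R\cup F_B\cup F_+$ in which
\begin{itemize}
\item $F_R$ has one vertex in each red fibre meeting $F$, and so has $a_\rho$ vertices in the row $\rho$;
\item $F_B$ has one vertex in each blue fibre meeting $F$;
\item $|F_+|=y$, and at most $k^{0.7}$ vertices of $F_+$ lie in rich rows.
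\end{itemize}
Fix the numbers $a_\rho$ and three such sets. The probability that $F$ meets exactly $a_\rho$ red fibres of each row $\rho$ is at most
\[ \prod_\rho\binom q{a_\rho}\prod_{v\in F}\theta_v\le e^m\,k^{-(y-k^{0.7})/3}\prod_{v\in F_B}\theta_v, \]
since $\prod_\rho\binom q{a_\rho}\le e^m\prod_{v\in F_R}\theta_v^{-1}$. Given $F_B$, the sets $F_R$ and $F_+$ lie in its blue fibres, so there are $(O(s))^m$ choices for them. As $\sum_{v\in V}\theta_v\le sm$, the sum of $\prod_{v\in F_B}\theta_v$ over all $F_B$ is at most $\sum_{i\le m}(sm)^i/i!\le(es)^m$. Finally, there are at most $\binom{m+\nu}m$ choices for the numbers $a_\rho$. Using \eqref{eq:small} and $\tau\le t$, we obtain \eqref{eq:M}.
\end{proof}

\section{Closed pairs in a $k$-set}\label{sec:closed}

In this section we assume that $\cA$ holds. We show that almost all closed pairs in a $k$-set are explained by a few large neighbourhoods and blocks.

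\subsection{Light midpoints}

We first pass from small sets to large ones by random sampling.

\begin{lemma}\label{lem:sample}
Let $S\subset V$ with $|S|\le t^{60}\Delta'$. For each fibre $c$ of one colour, let $S_c\subset S$ have size at most $\Delta'$. Let $n_c$ be the number of pairs in $S_c$ whose fibres are the ends of a generic path with midpoint $c$. Then $\sum_cn_c=O(|S|\Delta' t/\log t)$. Moreover, if $|S|<2\Delta'$ we may use instead the trivial bound $2|S|\Delta'$ on the number of pairs in $S$.
\end{lemma}
\begin{proof}
Put $y=\max\{2,\lfloor|S|/\Delta'\rfloor\}$, and sample $y$ vertices of $S$ uniformly with replacement. The probability that exactly two of them lie in $S_c$, and form one of the $n_c$ pairs, is
\[ \binom y2\frac{n_c}{|S|^2}\Big(1-\frac{|S_c|}{|S|}\Big)^{y-2}=\Omega\Big(\frac{y^2n_c}{|S|^2}\Big). \]
By \ref{A4}, this happens for at most $yt/\log t$ fibres $c$. Since $|S|/y\le2\Delta'$, the lemma follows.
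\end{proof}

Given $S\subset V$ with $|S|\le2k$, call a fibre $c$ \emph{heavy} if $|S\cap V(N(c))|>\Delta$, and a block $\beta$ \emph{heavy} if $|S\cap V(\beta)|>\Delta$. Otherwise they are \emph{light}. There are $O(t^{50})$ heavy blocks. By \ref{A2} and inclusion--exclusion there are also $O(t^{50})$ heavy fibres, and for every $S'\subset S$ and each colour,
\begin{equation}\label{eq:disjoint}
\sum_{c\text{ heavy}}|S'\cap V(N(c))|\le|S'|+k^{4/5}.
\end{equation}
Call a fibre \emph{special} if it lies in $N(c)$ for a heavy fibre $c$, in a heavy block, or in the partner of a heavy block. There are $O(t^{50}k/s)$ special fibres.

\begin{lemma}\label{lem:kinds}
All but $O(\eps k^2)$ of the blue-closed pairs in $S$ lie in $V(N(c))$ for a heavy blue fibre $c$. All but $O(\eps k^2)$ of the red-closed pairs in $S$ are of one of the following kinds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item both vertices lie in $V(N(c))$ for a heavy red fibre $c$;
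\item one vertex lies in a heavy block $\beta$, and the other is joined by a main edge to a fibre of $\beta^*$;
\item the vertices lie in linked heavy blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
We may ignore the $O(ks)$ pairs inside a fibre, and the $O(sk^{9/5})$ pairs whose blue fibres are exceptional. The blue statement then follows from Lemma~\ref{lem:sample}, with $S_c=S\cap V(N(c))$ for light $c$ and $S_c=\emptyset$ otherwise.

Consider a pair that is closed by a red path through the fibre $c$, and is not of the three kinds. If both edges are row edges, then the vertices lie in linked blocks, one of them light. By \ref{F3} there are $O(ku\Delta)$ such pairs. If exactly one edge is a row edge, then it comes from a light block. When $c$ is heavy, \eqref{eq:disjoint} shows that there are $O(k\Delta)$ such pairs.

In all remaining cases $c$ is light and the path is generic. Each of the two vertices is joined to $c$ by a main edge, or lies in a light block whose partner contains $c$. At most $4\Delta$ vertices of $S$ have this property, so Lemma~\ref{lem:sample} bounds the number of these pairs by $O(k\Delta t)$.
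\end{proof}

\subsection{Reduced sets}\label{sec:reduced}

We call a $k$-set $I$ \emph{reduced}, with \emph{centres} $r\in V_R$ and $b\in V_B$, if no vertex of $I$ is joined to $r$ by a row edge, and the sets
\[ X_R=I\cap V(N(r)),\qquad X_B=I\cap V(N(b)) \]
satisfy $|I\cap V(N(c))|\le|X_*|+11\sigma$ for each colour $*\in\{R,B\}$ and all $c\in V_*$.

Every set of size $k+11\sigma$ contains a reduced $k$-set. Indeed, choose $r$ and $b$ so that their neighbourhoods meet the set in as many vertices as possible. Then remove $11\sigma$ vertices, including all those joined to $r$ by a row edge. This is possible by \ref{A3}.

Fix a reduced set $I$, and define heaviness with respect to $I$. For each colour $*$, let $I_*$ consist of the first vertex of $I$ in each fibre of that colour, in some fixed order on $V$. Put
\[ U_*=I\setminus I_*,\qquad W_*=U_*\setminus X_*,\qquad x_*=|X_*|,\qquad w_*=|W_*|. \]
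We define three symmetric sets of pairs in $I$:
\begin{itemize}
\item $D_R$ consists of the pairs in $U_R\times U_R$ of kind (a), (b) or (c);
\item $D_B$ consists of the pairs in $U_B\times U_B$ that lie in $V(N(c))$ for a heavy blue fibre $c$;
\item $D'$ consists of the pairs of kind (b) in which the vertex joined to $\beta^*$ by a main edge is in $I_R$.
\end{itemize}
Let $D$ be their union. Let $e^*$ be the number of main edges between a fibre meeting $I$ and a fibre in the partner of a heavy block.

\begin{lemma}\label{lem:D}
All but $O(\eps k^2)$ closed pairs in $I$ lie in $D$. Moreover, there is an absolute constant $C_1\ge1$ such that, for each colour $*$,
\begin{equation}\label{eq:D}
|D'|=O(\sigma e^*)\quad\text{and}\quad|U_*|^2-|D_*|\ge w_*\Big(x_*+\max\Big\{0,\,w_*-\frac{C_1k}{\log t}\Big\}\Big)-O(\eps k^2).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that a pair is of a kind described in Lemma~\ref{lem:kinds} but is not in $D$. Then, for some colour $*$, it contains a vertex of $I_*$ whose fibre of that colour is special. There are $O(t^{50}k/s)$ such vertices, which proves the first statement. The bound on $|D'|$ follows from \ref{A3}.

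We prove the last inequality for red, and drop the subscript. The proof for blue is the same, but involves only kind (a). We claim that
\begin{equation}\label{eq:two}
|D_R\cap(X\times W)|=O(\eps k^2),\qquad |D_R\cap(W\times W)|\le w\Big(x+\frac{C_1k}{\log t}\Big)+O(\eps k^2).
\end{equation}
This suffices, because $|U\cap X|\ge x-k/s$ and so
\[ |U|^2-|D_R|\ge2xw+\max\big\{0,\,w^2-xw-C_1wk/\log t\big\}-O(\eps k^2). \]

Let $(v,v')\in D_R\cap(X\times W)$. The fibre of $v$ is in $N(r)$. In addition, it lies in $N(c)$ for a heavy $c\ne r$, or lies in a heavy block $\beta$, or has a main neighbour in the partner $\beta^*$ of a heavy block. In the last case $r\notin\beta^*$, since $I$ is reduced. By \ref{A2} and \ref{A3} there are $O(t^{50}k/s)$ choices for $v$. This proves the first bound in \eqref{eq:two}.

Now consider pairs in $W\times W$. By \eqref{eq:disjoint}, at most $(x+11\sigma)(w+k^{4/5})$ are of kind (a). By \ref{F3}, the links between heavy blocks can be oriented with bounded out-degrees, so $O(\sigma w)$ pairs are of kind (c).

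For kind (b), let $c\in\beta^*$ be the midpoint of the path. At most $11\sigma$ vertices are joined to $c$ by row edges, so heavy midpoints account for $O(\sigma(w+k^{4/5}))$ pairs. For light midpoints we apply Lemma~\ref{lem:sample} to $S=W$ with $\Delta'=12\sigma$, taking $S_c$ to be all the vertices of $W$ joined to $c$. Including the pairs inside a fibre, this gives $O(w\sigma t/\log t+ks)$ pairs. As $\sigma=O(k/t)$, the second bound in \eqref{eq:two} follows.
\end{proof}

\section{The probability that a $k$-set is independent}\label{sec:prob}

The \emph{profile} of a reduced set with given centres consists of:
\begin{itemize}
\item the sets $A_R=N(r)$ and $A_B=N(b)$, and the first cover $\Gamma$ sampled by $b$;
\item the sets $N(c)$ for all heavy fibres $c$;
\item the heavy blocks, with their indices and their partners.
\end{itemize}
On $\cA$, a profile has $O(t^{50})$ sets, each of at most $k/s$ fibres. It also satisfies $|V(A_*)|\le(1-1/t)k/2$ and $|\Gamma\setminus A_B|\le1$, where $\Gamma$ is a cover. Given the frame, we call any collection of data with these properties an \emph{admissible profile}. Their number is at most
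\begin{equation}\label{eq:profiles}
\exp\big(O(t^{51}k/s)\big)\le e^{k/t^2}.
\end{equation}

Fix a good frame, an admissible profile and a $k$-set $I$. These determine $X_*=I\cap V(A_*)$, and hence $I_*,U_*,W_*,x_*$ and $w_*$. Put
\[ X=X_R\cup X_B,\qquad J=I\setminus X,\qquad j=|J|,\qquad f=\ex(I). \]
Note that $j\ge k/t$. Let $J_0$ be the set of vertices of $J$ that share no fibre with another vertex of $I$.

Call a row $\rho$ \emph{free} if $\Gamma(\rho)\notin X$. For $v\in V$, define $\varphi(v)$ to be $1/\Lambda$ plus the proportion of entries, in the list of the row of $v$, that consist of two free rows. Finally, let $\cE$ be the event that $\cA$ holds and that $I$ is a reduced independent set of $G$ with the given profile.

\begin{lemma}\label{lem:prob}
For every constant $B>0$, conditional on the frame,
\[ \PP(\cE)\le\exp\big(-pkf-B(w_R+w_B)\log t+O_B(j)\big)\prod_{v\in J_0}\varphi(v). \]
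\end{lemma}
\begin{proof}
Call a main slot \emph{frozen} if one of its two fibres is in the partner of a heavy block, as listed in the profile. We first reveal the frozen slots. This determines $D_R,D_B,D'$ and $e^*$. We may assume that \eqref{eq:D} holds, since otherwise $\cE$ cannot occur.

We define the \emph{hits} of the following slots. Each hit is an edge of $G_0$ inside $I$.
\begin{enumerate}[label=\arabic*.]
\item Consider an unfrozen main slot joining the fibres of $v,v'\in I_R$, where $(v,v')\notin D$. It has the hit $vv'$ if its edge is present.
\item Consider a cover sampled by the blue fibre of $v\in I_B$. Its hits are the edges $vv'$ that it creates with $v'\in I_B$ and $(v,v')\notin D$.
\item Consider the choice of entry made by the red fibre of $v\in J_0$. If the entry contains a row that is not free, let $\rho$ be the first such row. The slot then has the hit $v\Gamma(\rho)$.
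\end{enumerate}
Let $Z_i$ be the number of hits of the slot $i$. Let $\mu$ be the sum of $\EE Z_i$ over the first two types, so that $\mu\le pk^2\le tk$. Since $L/\sigma=p/2$, and $D_*$ is disjoint from $I_*\times I_*$, we have
\[ \mu\ge\frac p2\Big(|I_R|^2+|I_B|^2-|D_R|-|D_B|-2|D'|-O(\eps k^2)\Big). \]
Now $|I_R|^2+|I_B|^2-|U_R|^2-|U_B|^2=2kf$, so \eqref{eq:D} gives
\[ \mu\ge pkf+\frac p2\sum_{*}w_*\Big(x_*+\max\Big\{0,\,w_*-\frac{C_1k}{\log t}\Big\}\Big)-O(e^*+k/t). \]
If $j\le k/4$, then $x_R,x_B\ge k/4$, and so each colour contributes at least $Bw_*\log t$. The same is true of any colour with $w_*\ge2C_1k/\log t$. In the remaining case, $w_*\log t=O(k)=O(j)$. Therefore
\begin{equation}\label{eq:mu}
\mu\ge pkf+B(w_R+w_B)\log t-O_B(j)-O(e^*).
\end{equation}

Next we deal with deletions. Let $\cS$ be a random set containing each unfrozen slot independently with probability $1/2$. Call a hit of a slot in $\cS$ \emph{excused} if its ends are joined by a monochromatic path of length two whose edges come from slots outside $\cS$. For hits of the third type we require this path to be blue. Let $Z_i'$ be the number of excused hits of the slot $i$, which is zero if $i\notin\cS$, and put
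\[ \Xi=\sum_i\big(8\bar Z_i'-\bar Z_i\big). \]
On $\cE$, every hit was deleted because of a path from at most two other slots. So each hit is excused with probability at least $1/8$ over the choice of $\cS$. It follows that $\EE_\cS\,\Xi\ge0$, and so $\EE_\cS\,\Lambda^\Xi\ge1$ by Jensen's inequality.

Let $\mu'$ be the conditional expectation of $\sum_iZ_i'$, given $\cS$ and the slots outside $\cS$. We claim that on $\cE$, for every $\cS$,
\begin{equation}\label{eq:mu'}
\mu'=O(\eps tk).
\end{equation}
By Lemma~\ref{lem:D}, the first two types contribute $O(p\eps k^2)$. By \ref{A5}, the third type contributes
\[ \sum_{v\in J_0}O\big(|\Phi(v,\Gamma)|/\nu+t/u\big). \]
Here $\sum_{v\in J_0}|\Phi(v,\Gamma)|$ counts the blue-closed pairs in $J_0\times V(\Gamma)$. This is $O(\eps k^2)$ by Lemma~\ref{lem:kinds} applied to $I\cup V(\Gamma)$, because the vertices of $J_0$ have distinct blue fibres, of which only $O(t^{50}k/s)$ are special. This proves \eqref{eq:mu'}.

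Let $\mathcal G$ be the event that \eqref{eq:mu'} holds. It is determined by $\cS$ and the slots outside $\cS$, and we have shown that
\[ \mathbf 1_\cE\le\EE_\cS\big[\Lambda^\Xi\mathbf 1_{\mathcal G}\big]. \]
Fix $\cS$ and the slots outside it. The slots in $\cS$ are independent. Write $\mu_i=\EE Z_i$, and let $\mu_i'$ be the conditional expectation of $Z_i'$. For a slot of the first or second type,
\[ \EE\,\Lambda^{8\bar Z_i'-\bar Z_i}\le\exp\big(-(1-1/\Lambda)\mu_i+\Lambda^8\mu_i'+\delta_i\big). \]
For the first type this is immediate with $\delta_i=0$, and for the second it is Lemma~\ref{lem:hit} with $\delta_i=k^{-1/300}$. For the slot of the third type belonging to $v$, the expectation is at most
\[ \varphi(v)+\Lambda^7\mu_i'\le\varphi(v)\exp(\Lambda^8\mu_i'). \]
We multiply these bounds over $i\in\cS$, and use that $\Lambda^8\mu'=O(k/t)$ on $\mathcal G$. We then average over the unfrozen slots outside $\cS$, using the same bounds with $\mu_i'=0$. Since $\mu/\Lambda\le k/t$ and $\sum_i\delta_i\le k/t$, this gives
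\[ \PP(\cE\mid\text{frozen slots})\le e^{-\mu+O(k/t)}\prod_{v\in J_0}\varphi(v). \]
It remains to insert \eqref{eq:mu} and average over the frozen slots. The variable $e^*$ is binomial with mean $O(t^{51}k/s)$, so $\EE\,e^{O(e^*)}\le e^{k/t}$. This completes the proof.
\end{proof}

\section{Counting $k$-sets and the proof of Theorem~\ref{thm:main}}\label{sec:count}

We keep the notation of Section~\ref{sec:prob}. The next lemma is where the row edges pay off.

\begin{lemma}\label{lem:count}
Fix a good frame and an admissible profile. Every $k$-set $I$ satisfies
\begin{equation}\label{eq:jf}
j-f\ge-2k/s\qquad\text{and}\qquad w_R+w_B\ge j-f-O(k/t^3).
\end{equation}
Moreover, there is an absolute constant $C_2$ such that, summing over the $k$-sets $I$ with given values of $j$ and $f$,
\[ \sum_I\prod_{v\in J_0}\varphi(v)\le\exp\big(\tau f+C_2(j-f)\log t+O(j)\big). \]
\end{lemma}
\begin{proof}
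Put $A=A_R\cup A_B$, so that $|A|\le2k/s$. Every vertex of $X$ has a fibre in $A$, and no vertex of $J$ does.

\emph{The set $X$.} Let $X^\circ$ be obtained from $X$ by removing each vertex that is the only vertex of $X$ in some fibre outside $A$. Any fibre outside $A$ that meets $X^\circ$ contains at least two of its vertices. Hence $\ex(X^\circ)\le-|X^\circ|/2+2k/s$. The set $X^\circ$ exists, so the bound in \ref{F2} for its size and excess is at least $1$. This forces $|X^\circ|=O(k/t^3)$. Consequently
\begin{equation}\label{eq:X}
-O(k/t^3)\le\ex(X)\le2k/s\qquad\text{and}\qquad|X_R\cap X_B|=O(k/t^3).
\end{equation}
Since $|U_R|+|U_B|=k-f$ and $x_R+x_B=k-j+|X_R\cap X_B|$, the second inequality in \eqref{eq:jf} follows.

Put $g=j/k\ge1/t$. As $|V(A)|\le k$, the number of choices for $X$ is at most $\binom kj\le(e/g)^j$.

\emph{The set $J_1=J\setminus J_0$.} Write $j_0=|J_0|$ and $j_1=|J_1|$. Let $a$ be the number of fibres meeting both $J_1$ and $X$, and put $f_1=\ex(J_1)-a$. Then
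\[ f=\ex(X)+j_0+f_1. \]
Now $j_1-f_1$ is the sum, over the fibres $c$ meeting $J_1$, of the number of vertices of $J_1$ in $c$, less one if $c$ misses $X$. Every vertex of $J_1$ has a fibre that contains another vertex of $I$. For such a fibre, the summand is at least half the number of vertices of $J_1$ in it. Therefore
\begin{equation}\label{eq:j1}
j_1\le2(j_1-f_1)=2\big(j-f+\ex(X)\big)\le2(j-f)+4k/s.
\end{equation}
This gives the first inequality in \eqref{eq:jf}.

Form a set $F\subset I$ by adding to $J_1$ one vertex of $X$ from each of the $a$ shared fibres. The other fibre of each added vertex is in $A$, so these vertices are distinct. Thus $|F|\le3j_1$, and by \eqref{eq:X},
\[ \ex(F)\le f_1+2k/s\le f-j_0+O(k/t^3). \]
Since $J_1=F\setminus X$, property \ref{F2} shows that the number of choices for $J_1$, given $X$ and $j_0$, is at most
\[ \exp\big(\tau(f-j_0)+O(j_1\log t+k/t^2)\big). \]

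\emph{The set $J_0$.} We have $|V(A)\setminus X|\le j$ and $|\Gamma\setminus A_B|\le1$, so at most $j+s\le2j$ rows are free. By \ref{F4} and $g\ge1/t$,
\[ \sum_{v\in V}\varphi(v)=O(g^2n)=O(gje^\tau). \]
The sum of $\prod_{v\in J_0}\varphi(v)$ over all sets $J_0$ of size $j_0$ is therefore at most
\[ \big(O(gje^\tau)\big)^{j_0}/j_0!\le g^{j_0}e^{\tau j_0+O(j)}. \]

We multiply the bounds for $X$, $J_1$ and $J_0$. The powers of $g$ combine to give $g^{-j_1}\le t^{j_1}$. Applying \eqref{eq:j1} and summing over $j_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Suppose that $\cA$ holds and $\alpha(G)\ge k+11\sigma$. By Section~\ref{sec:reduced}, $G$ has a reduced independent $k$-set, and its profile is admissible. So by Lemma~\ref{lem:A}, it suffices to fix a good frame and show that the sum of $\PP(\cE)$, over all admissible profiles and all $k$-sets $I$, is $o(1)$.

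Apply Lemma~\ref{lem:prob} with $B=C_2+1$, and then Lemma~\ref{lem:count}. For each profile, the sets with given $j$ and $f$ contribute at most
\[ \exp\big(-(pk-\tau)f-(j-f)\log t+C_3j\big), \]
where $C_3$ does not depend on $C_0$. The exponent equals
\[ -(pk-\tau-C_3)j-(j-f)\big(\log t-(pk-\tau)\big). \]
Take $C_0=C_3+2$. By \eqref{eq:params} and \eqref{eq:jf}, the exponent is then at most $-2j+(2k/s)\log t\le-k/t$. There are $O(k^2)$ choices for $j$ and $f$, and at most $e^{k/t^2}$ profiles by \eqref{eq:profiles}. So the total is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $C_0$ now fixed, Observation~\ref{obs:free}, Theorem~\ref{thm:tech} and \eqref{eq:params} give
\[ R(3,k+11\sigma)>n=\frac{k^2}{2\log k-2\log\log k+O(1)}. \]
Here $11\sigma=(2200+o(1))k/\log k$. Given a large integer $m$, apply this with $k=\lfloor m-3000m/\log m\rfloor$. Then $k+11\sigma\le m$, and replacing $k$ by $m$ on the right changes the denominator by only $O(1)$.
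\end{proof}

\appendix
\section{The remaining properties in Lemma~\ref{lem:A}}\label{app}

All statements below hold with high probability. We use Chernoff's inequality and a union bound unless another argument is given.

\emph{The frame.} The size of a red fibre is binomial with mean between $s/2$ and $s$, which gives \ref{F1}. Each row occurs in the lists $2u$ times in expectation, which gives the first part of \ref{F3}.

For the second part, fix $y\le t^{60}$ rows. Count the entries $(\rho_1,\rho_2)$, in the list of any row $\rho_0$, for which at least two of $\rho_0,\rho_1,\rho_2$ are among them. This is a sum of independent indicators with mean at most $8uy^2/\nu=k^{-1+o(1)}$. So it reaches $2y$ with probability at most $k^{-(2-o(1))y}$. There are at most $k^y$ sets of $y$ rows, and each entry links at most three pairs.

For \ref{F4}, the number of entries inside a fixed $\Phi$ has mean at most $4u|\Phi|^2/\nu$. It exceeds $24u|\Phi|^2/\nu+2\nu$ with probability at most $2^{-2\nu}$, and there are $2^\nu$ sets $\Phi$.

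\emph{Degrees and blocks.} In both colours, $|V(N(c))|$ is bounded by a constant plus a sum of independent variables in $[0,2s]$, with total mean at most $pn$. For a blue fibre the constant $LsQ^2=pn/2$ accounts for its own covers. So $|V(N(c))|\le(1+t^{-2})pn$, and similarly $|N(c)|\le k/s$. With \eqref{eq:params}, this gives \ref{A1}. Two red fibres have $o(1)$ common main neighbours in expectation, which gives \ref{A2} for red.

Given \ref{F3}, the block $S_\rho$ has at most $3q$ fibres in expectation. Given the blocks, $|N(r)\cap\beta|$ has mean $O(qp)=O(1/s)$. Given also $N(r)$, the number of main edges between $N(r)$ and $\beta\setminus\{r\}$ has mean $O(qpk/s)=O(k/s^2)$. This proves \ref{A3}.

The lists are independent of the blue edges, and an entry meets a fixed set $\Phi$ with probability at most $4|\Phi|/\nu$. This proves \ref{A5}.

\emph{Blue paths.} We may assume that Lemma~\ref{lem:meet}(a) holds for all pairs of sampled skeletons. By part (b), each blue fibre is then in at most $k^{4/5}$ exceptional pairs, since $|V_B|P^{-5}=k^{3/4+o(1)}$.

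An \emph{arc} is a sampled cover together with a fibre over a point of its skeleton. It is \emph{present} if the fibre belongs to the cover. Given the skeletons, any $m$ distinct arcs are all present with probability at most $h^{-m}$.

Fix distinct blue fibres $b_1,b_2$, over the points $z_1,z_2$. We count the pairs of arcs that could form a path $b_1cb_2$.
\begin{itemize}
\item Suppose that the covers are sampled by $b_1$ and $b_2$. If $b_1,b_2$ are not exceptional, there are at most $2L^2t^2h$ such pairs. In any case, at most $L^2k^{2/3}$ of them are present.
\item Suppose that the covers are sampled by $b_1$ and $c$. There are at most $LhQ^2$ choices for $c$, and each skeleton of $c$ contains $z_2$ with probability $Q^{-2}$. So there are $O(h)$ such pairs. The case of $b_2$ and $c$ is symmetric.
\item Suppose that both covers are sampled by $c$. If they are the same cover and $z_1=z_2$, the two arcs cannot both be present. Otherwise, by Observation~\ref{obs:pairs}, both arcs exist with probability at most $2Q^{-4}$. As $|V_B|=hQ^4$, there are $O(h)$ such pairs.
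\end{itemize}
In the last two cases the contributions of different $c$ are independent, so the bounds hold for all $b_1,b_2$ simultaneously. This proves \ref{A2} for blue.

\emph{Generic paths.} Condition on the skeletons and the row edges. For any two fibres of the same colour, the probabilities of the possible generic paths between them sum to $O(t^3/s)$. For blue, the sum is $O(t^2h)/h^2$ by the count above. For red, it is at most $|V_R|p^2+O(qp)$.

Fix a set $Y$ of $y\le t^{60}$ fibres of one colour. Paths with ends in $Y$ and distinct midpoints outside $Y$ share no arc or main edge. So the probability that there are at least $yt/(2\log t)$ such midpoints of generic paths is at most
\[ \big(O(y^2t^3/s)\big)^{yt/(2\log t)}\le k^{-200y}. \]
There are at most $k^{2y}$ choices for $Y$, and at most $y$ midpoints inside $Y$. This proves \ref{A4}, and completes the proof of Lemma~\ref{lem:A}.\qed

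\end{document}
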